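\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CL}{\mathcal{L}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\mso}{\mathscr{O}}\newcommand{\msr}{\mathscr{R}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\ff}{\mathfrak{f}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ov}{\overline}
\renewcommand{\mod}{\ \mathrm{mod}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

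\begin{document}

\title{An elementary proof of the Coates--Li non-vanishing theorems for Gross curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three non-vanishing theorems of Coates and Li for central $L$-values of twists of the Gross curve with complex multiplication by $\BQ(\sqrt{-q})$, where $q\equiv 7 \mod 8$ is prime. The same proof gives the extension due to Kezuka and Li. It uses no Iwasawa theory, elliptic units or descent. The addition formula for the Weierstrass zeta function determines each partial Hecke $L$-value modulo $2$-adic integers, and the theorems follow by summing over ray classes.
\end{abstract}
\maketitle

\section{Introduction}

Let $q\equiv 7 \mod 8$ be a prime, and let $K=\BQ(\sqrt{-q})\subset\BC$, with ring of integers $\CO_K$ and Hilbert class field $H$. The class number $h$ of $K$ is odd by genus theory, and $2\CO_K=\fp\fp^*$ with $\fp\neq\fp^*$. Let $\beta$ be the square root of $-q$ for which $(1-\beta)/2\in\fp$, and put $\fq=\beta\CO_K$. We write $A$ for the Gross curve \cite{Gross0}, that is, the $\BQ$-curve over $\BQ(j(\CO_K))$ with invariant $j(\CO_K)$ and minimal discriminant $(-q^3)$, and $A_{\fp^\infty}$ for its group of $\fp$-power division points. The purpose of this note is to give a common elementary proof of the following three results.

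\begin{thm}\label{t1}
If $q\equiv 7 \mod 16$, then $L(A/H,\nu,1)\neq 0$ for every finite order character $\nu$ of $\Gal(H(A_{\fp^\infty})/H)$.
\end{thm}

\noindent Let $\msr$ be the set of products $R=r_1\cdots r_k$ of $k\geq 0$ distinct primes, each congruent to $1$ modulo $4$ and inert in $K$. For $M\in K^\times$, we denote by $A^{(M)}$ the twist of $A$ by $H(\sqrt M)/H$.

\begin{thm}\label{t2}
If $q\equiv 7 \mod 8$, then $L(A^{(R)}/H,1)\neq 0$ for every $R\in\msr$.
\end{thm}

\noindent Let $K_n$ be the layer of degree $2^n$ in the $\BZ_2$-extension of $K$ unramified outside $\fp$, and let $H_n=HK_n$.

\begin{thm}\label{t3}
If $q\equiv 7 \mod 8$, then $L(A^{(-\beta)}/H_n,1)\neq 0$ for every $n\geq 0$.
\end{thm}

\noindent These are Theorems 1.1, 1.3 and 1.5 of Coates and Li \cite{CL}, except that Theorem \ref{t2} is proved there only for $q\equiv 7 \mod 16$. The case $q\equiv 15 \mod 16$ is due to Kezuka and Li \cite{KL}. Earlier, the case $R=1$ had been proved by Rohrlich \cite{Ro} and again by Rodriguez Villegas \cite{RV}, and the case $q=7$ by Coates, Li, Tian and Zhai \cite{CLTZ}. The proofs in \cite{CL} and \cite{KL} rest on a $2$-adic main conjecture for the abelian variety $\mathrm{Res}_{H/K}A$, established by means of elliptic units. For Theorem \ref{t2}, the main conjecture supplies the valuation of the untwisted $L$-value, which is the starting point of an induction by the method of Zhao \cite{Zhao}. We are concerned here only with the $L$-values, and refer to \cite{CL} and \cite{KL} for the accompanying results on Mordell--Weil and Tate--Shafarevich groups.

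\medskip

Our proof replaces the main conjecture by one observation. Suitably normalized, the Eisenstein series of weight one, increased by $1/2$, is \emph{additive modulo $2$-adic integers} on the division points of $A$ of order prime to $\fp$. This yields a congruence for each partial $L$-value separately (Theorem \ref{key}). For example, the untwisted Hecke $L$-value, divided by a period, is a sum of $h(q-1)/2$ terms which are all congruent to $1/2$, and it is non-zero because $h(q-1)/2$ is odd. Two choices keep the argument short. First, all ideal classes are treated on the single lattice $\CO_K$, so that neither the conjugates of $A$ nor its restriction of scalars is needed. Secondly, we study $\fp$-adically the $L$-values of the Hecke characters themselves, and not those of their complex conjugates. A twist of $\fp$-power conductor then involves only $\fp^*$-power division points. These lie outside the formal group, and no Gauss sums or measures arise.

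\medskip

The closest antecedent known to us is the work of Coates, Kim, Liang and Zhao \cite[\S3]{CKLZ}. For class number one, and following an idea attributed there to Swinnerton-Dyer, they deduce from the addition formula that twice the Eisenstein series is $2$-integral at points of odd order. Related integrality statements for traces are proved from the same formula in \cite[\S4]{CLTZ} and \cite[\S9]{CL}. What we add is the exact class of each value modulo integers, at points of even order as well, and the remark that this suffices for all three theorems. The link between Eisenstein series of weight one and slopes of chords is classical (see \cite{KM}), and for points of odd order our congruence reflects the familiar fact that such series lift the Hasse invariant modulo $2$. For other congruences satisfied by $L$-values of elliptic curves with complex multiplication, see Rubin \cite{Ru0}. The use of a prime of degree one above $\fp$ in the field of character values is taken from \cite{BG} and \cite{CL}, and the averaging over twists is Zhao's.

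\medskip

In \S2 we list the classical facts that we assume, and choose a valuation. The congruence is proved in \S3. Theorem \ref{t2} is deduced from it in \S4, and Theorems \ref{t1} and \ref{t3} in \S5.

\section{Notation and preliminaries}

For an integral ideal $\ff$ of $K$ not dividing $2$, let $\Cl(\ff)$ be the ray class group modulo $\ff$. Since $\CO_K^\times=\{\pm1\}$, we have
\begin{equation}\label{order}
\#\Cl(\ff)=\tfrac12\, h\cdot\#(\CO_K/\ff)^\times .
\end{equation}
By a \emph{Hecke character modulo $\ff$} we shall mean a homomorphism $\lambda$ from the group of fractional ideals prime to $\ff$ to $\BC^\times$ such that $\lambda((\alpha))=\alpha$ whenever $\alpha\equiv 1\ \mathrm{mod}^\times\,\ff$. For $C\in\Cl(\ff)$, put
$$
L(\lambda,C,s)=\sum_{\fa\in C,\ \fa\subset\CO_K}\frac{\lambda(\fa)}{N\fa^{s}},\qquad L_\ff(\lambda,s)=\sum_{C\in\Cl(\ff)}L(\lambda,C,s),
$$
and write $L(\lambda,s)$ for the primitive $L$-series. An Euler factor $1-\lambda(\fl)/N\fl$ is never zero, as $|\lambda(\fl)|^2=N\fl$. So the vanishing of $L_\ff(\lambda,1)$ does not depend on the choice of modulus.

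Let $\epsilon$ be the quadratic character of $(\CO_K/\fq)^\times=(\BZ/q\BZ)^\times$, so that $\epsilon(-1)=-1$ and $\epsilon(2)=1$. There are exactly $h$ Hecke characters $\phi$ modulo $\fq$ with
$$
\phi((\alpha))=\epsilon(\alpha)\alpha\qquad\text{for all $\alpha$ prime to $\fq$},
$$
and we call them \emph{canonical}. We shall use the following standard facts.

\medskip

\noindent (A) (Gross \cite[\S\S11--12]{Gross0}, \cite{Gross2}.) The Grossencharacter of $A/H$ is $\psi=\phi\circ N_{H/K}$, for any canonical $\phi$. The curve $A$ has an equation
\begin{equation}\label{weq}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
over the integers of $H$ whose discriminant is prime to $2$. As $j(A)=j(\CO_K)$, the period lattice of $dx/(2y+a_1x+a_3)$ has the form $\CL=\Omega_\infty\CO_K$.

\medskip

\noindent (B) (Deuring; see \cite[Ch.~II, \S\S9--10]{Si}.) The Frobenius of a prime $\fL\nmid 2q$ of $H$ acts on $A_{\fp^\infty}$ as multiplication by $\psi(\fL)$, and $L(A/H,\nu,s)=L(\psi\nu,s)L(\ov\psi\nu,s)$ for each finite order character $\nu$ of $H$.

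\medskip

\noindent (C) (Kronecker; see \cite[Prop.~1.5]{GS}.) For $z\in\BC\setminus\CO_K$, the series
$$
\CE(z,s)=\sum_{w\in\CO_K}\frac{\ov{z+w}}{|z+w|^{2s}}\qquad(\mathrm{Re}(s)>3/2)
$$
extends to an entire function of $s$, and $\CE(z,1)$ differs from the Weierstrass function $\zeta(z,\CO_K)$ by an $\BR$-linear function of $z$. Plainly $\CE(z,1)$ is odd and $\CO_K$-periodic.

\medskip

Let $\chi$ be a ray class character of $K$. The canonical characters are the twists of any one of them by the characters of $\Gal(H/K)$. Hence (A), (B) and the Artin formalism give
\begin{equation}\label{factor}
L(A/H,\chi\circ N_{H/K},1)=\prod_{\phi\ \mathrm{canonical}}L(\phi\chi,1)\,\ov{L(\phi\chi^{-1},1)}.
\end{equation}

We next choose a valuation adapted to a given $\phi$. Identify $K_\fp$ with $\BQ_2$, and let $I$ be the group of fractional ideals prime to $\fp\fq$. For $\fa\in I$, the number $\phi(\fa^h)$ lies in $K\cap\BZ_2^\times$. Since $h$ is odd, it has a unique $h$-th root $\rho(\fa)$ in $\BZ_2^\times$. This defines a homomorphism
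$$
\rho: I\to\BZ_2^\times,
$$
which is independent of $\phi$ and agrees with $\phi$ on principal ideals.

\begin{lem}\label{iota}
For each canonical $\phi$, there is a field isomorphism $\iota:\BC\simeq\ov{\BQ}_2$, extending the inclusion $K\subset K_\fp$, such that $\iota(\phi(\fa))=\rho(\fa)$ for all $\fa\in I$.
\end{lem}

\begin{proof}
Let $\fa_1,\dots,\fa_h\in I$ represent the ideal classes. The $K$-span $T$ of the $\phi(\fa_i)$ contains $\phi(I)$, and so is a field. Suppose that the class of $\fa\in I$ has order $n>1$. Then the generator $\phi(\fa^n)$ of $\fa^n$ is not an $l$-th power in $K$ for any prime $l\mid n$. As $n$ is odd, $X^n-\phi(\fa^n)$ is therefore irreducible over $K$ (\cite[Ch.~VI, Thm.~9.1]{La}), whence $\Tr_{T/K}\phi(\fa)=0$. Thus the matrix $(\Tr_{T/K}\phi(\fa_i\fa_j^{-1}))$ is $[T:K]$ times the identity, and the $\phi(\fa_i)$ form a basis of $T$. The $K$-linear map $T\to\BQ_2$ given by $\phi(\fa_i)\mapsto\rho(\fa_i)$ sends $\phi(\fa)$ to $\rho(\fa)$ for every $\fa\in I$, and so it is a field embedding. It extends to an isomorphism $\iota$ because $\BC$ and $\ov{\BQ}_2$ are algebraically closed and have the same transcendence degree over $\BQ$.
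\end{proof}

From now on $\phi$ is an arbitrary canonical character, and we identify $\BC$ with $\ov{\BQ}_2$ by such an $\iota$. Thus $\phi=\rho$ on $I$. We write $v$ for the resulting valuation of $\BC$ with $v(2)=1$, $\mso$ for its valuation ring, and $\fm$ for the maximal ideal of $\mso$. A \emph{unit} will always mean an element of $\mso^\times$.

\section{A congruence for partial $L$-values}

Put $\Omega=a_1\Omega_\infty$. We shall see in Lemma \ref{int} that $a_1$ is a unit. Everything will follow from the next result.

\begin{thm}\label{key}
Let $\ff\neq\CO_K$ be a principal integral ideal prime to $\fp^*$, and suppose that $m=\ord_\fp(\ff)$ is not equal to $1$. There is a constant $c_\ff$ such that
\begin{equation}\label{cong}
L(\lambda,C,1)/\Omega\equiv c_\ff\,\lambda(\fa) \mod \mso
\end{equation}
for every Hecke character $\lambda$ modulo $\ff$, every $C\in\Cl(\ff)$, and every integral ideal $\fa\in C$ prime to $2$. If $m=0$, then $c_\ff\equiv 1/2 \mod \mso$. If $m\geq2$, then $v(c_\ff)=-m$.
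\end{thm}

We first prove two lemmas. For $z\in\BC/\CO_K$, let $P(z)=(x(z),y(z))$ be the corresponding point of \eqref{weq}, so that
\begin{equation}\label{wp}
\wp(\Omega_\infty z,\CL)=x(z)+(a_1^2+4a_2)/12,\qquad \wp'(\Omega_\infty z,\CL)=2y(z)+a_1x(z)+a_3 .
\end{equation}
Let $D$ be the group of all $z\in K/\CO_K$ which are killed by some $\alpha\in\CO_K\setminus\fp$. It has exactly one element $t$ of order $2$, namely the generator of $(\fp^*)^{-1}/\CO_K$.

\begin{lem}\label{int}
For every non-zero $z\in D$, both $x(z)$ and $y(z)$ lie in $\mso$. Moreover, $a_1$ is a unit.
\end{lem}

\begin{proof}
A point whose coordinates are not both integral lies on the formal group of \eqref{weq}. An endomorphism $\alpha\in\CO_K$ acts on this formal group by a power series $\alpha Z+\cdots$ in $\mso[[Z]]$ (see \cite[\S3]{Ru}). If $\alpha\notin\fp$, this series is invertible under composition, and so kills no non-zero point. This proves the first assertion. Now $2y(t)+a_1x(t)+a_3=0$. If $a_1$ were in $\fm$, then $a_3$ would be too, and \eqref{weq} would reduce to an equation $y^2=x^3+\cdots$, which is singular in characteristic $2$.
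\end{proof}

For $z\neq0$ in $D$, put $e(z)=\CE(z,1)/\Omega$.

\begin{lem}\label{add}
The map $\ell:D\to\BC/\mso$, defined by $\ell(0)=0$ and $\ell(z)=e(z)+\frac12$ for $z\neq0$, is a homomorphism.
\end{lem}

\begin{proof}
Since $e$ is odd, $\ell(z)+\ell(-z)=0$. It remains to compare $\ell(z_1+z_2)$ with $\ell(z_1)+\ell(z_2)$ when $z_1$, $z_2$ and $z_1+z_2$ are all non-zero. Let $\mu$ be the slope of the line through $P(z_1)$ and $P(z_2)$, taken to be the tangent if $z_1=z_2$. The group law gives
$$
\mu^2+a_1\mu-a_2=x(z_1)+x(z_2)+x(z_1+z_2),
$$
and so $\mu\in\mso$ by Lemma \ref{int}. On the other hand, by (C), $a_1e(z)$ differs from $\zeta(\Omega_\infty z,\CL)$ by an $\BR$-linear function of $z$. Hence the addition formula
$$
\zeta(u_1+u_2)-\zeta(u_1)-\zeta(u_2)=\frac12\,\frac{\wp'(u_1)-\wp'(u_2)}{\wp(u_1)-\wp(u_2)}
$$
for the lattice $\CL$ (or its limit as $u_2\to u_1$), combined with \eqref{wp}, shows that
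$$
e(z_1+z_2)-e(z_1)-e(z_2)=\frac{\mu}{a_1}+\frac12 .
$$
As $\mu/a_1\in\mso$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Write $\ff=f\CO_K$ and $z=1/\ov f$. Since $\ov f\notin\fp$, we may view $z$ as a non-zero element of $D$. We take $c_\ff=e(z)/\ov f$.

As $\ff$ does not divide $2$, the integral ideals in $C$ are the ideals $\alpha\fa$ with $\alpha\in1+f\fa^{-1}$, each occurring once. For these $\alpha$, the number $\ov\alpha/\ov f$ runs over $z+\ov\fa^{-1}$. Splitting $\ov\fa^{-1}$ into cosets of $\CO_K$, we obtain
$$
L(\lambda,C,s)=\frac{\lambda(\fa)}{N\fa^{s}}\cdot\frac{f}{|f|^{2s}}\sum_{u\in\ov\fa^{-1}/\CO_K}\CE(z+u,s),
$$
where $z+u\neq 0$ in $D$ because $\fa$ is prime to $\ff$. At $s=1$ this reads
\begin{equation}\label{partial}
\frac{L(\lambda,C,1)}{\Omega}=\frac{\lambda(\fa)}{\ov f\,N\fa}\sum_{u\in\ov\fa^{-1}/\CO_K}e(z+u).
\end{equation}
Each $u$ has odd order, whereas every element of $\BC/\mso$ has $2$-power order. So $\ell(u)=0$ by Lemma \ref{add}, and each of the $N\fa$ terms in the sum is congruent to $e(z)$ modulo $\mso$. The numbers $\ov f$ and $N\fa$ are units, and so is $\lambda(\fa)$, since a power of it generates a power of $\fa$. This proves \eqref{cong}.

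Finally, the order of $z$ is $2^mn$ with $n$ odd. If $m=0$, then $\ell(z)=0$, and so $c_\ff\equiv1/2 \mod \mso$ because $\ov f\in\BZ_2^\times$. If $m\geq2$, then $2^{m-1}nz=t$. We have $e(t)=0$ since $e$ is odd, and so Lemma \ref{add} gives
$$
2^{m-1}n\left(e(z)+\tfrac12\right)\equiv\tfrac12 \mod \mso .
$$
Therefore $v(e(z)+\frac12)=-m<-1$, and $v(c_\ff)=v(e(z))=-m$.
\end{proof}

\section{Quadratic twists and Zhao's method}

For $d\in\msr$, let $\chi_d$ be the character attached to $K(\sqrt d)/K$. Since $d\equiv1 \mod 4$, it is the ray class character modulo $d$ given by the Jacobi symbol $\chi_d(\fa)=\left(\frac{N\fa}{d}\right)$. As $\phi$ is arbitrary, Theorem \ref{t2} follows from \eqref{factor} and the next result.

\begin{thm}\label{twist}
For all primes $q\equiv7 \mod 8$ and all $R=r_1\cdots r_k\in\msr$, we have
$$
L_{R\fq}(\phi\chi_R,1)/\Omega\equiv2^{k-1} \mod 2^k\mso .
$$
In particular, $v(L_\fq(\phi,1)/\Omega)=-1$.
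\end{thm}

\begin{proof}
We apply Theorem \ref{key} with $\ff=R\fq$. Since $\phi(\fa)\in\BZ_2^\times$ for $\fa\in I$, it gives
$$
L(\phi,C,1)/\Omega\equiv\tfrac12 \mod \mso\qquad\text{for all }C\in\Cl(R\fq).
$$
The $\chi_d$ with $d\mid R$ form a group of $2^k$ distinct characters of $\Cl(R\fq)$. Writing $S$ for their common kernel, we conclude by orthogonality that
\begin{equation}\label{average}
\sum_{d\mid R}L_{R\fq}(\phi\chi_d,1)/\Omega=2^k\sum_{C\in S}L(\phi,C,1)/\Omega\equiv2^{k-1}\,\#S \mod 2^k\mso .
\end{equation}
By \eqref{order},
$$
\#S=h\cdot\frac{q-1}{2}\cdot\prod_{i=1}^k\frac{r_i^2-1}{2}.
$$
For $k=0$ this number is odd, and \eqref{average} is the assertion of the theorem.

Now let $k\geq1$, and argue by induction. Then $\#S$ is even, so the sum \eqref{average} lies in $2^k\mso$. Let $d\neq R$ be a divisor of $R$, and $r$ a prime dividing $R/d$. As $r$ is inert in $K$, we have $\epsilon(r)=\left(\frac{-q}{r}\right)=-1$ and $\chi_d((r))=\left(\frac{r^2}{d}\right)=1$. Thus $(\phi\chi_d)((r))=-r$, and
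$$
L_{R\fq}(\phi\chi_d,1)=L_{d\fq}(\phi\chi_d,1)\prod_{r\mid R/d}\left(1+\frac1r\right).
$$
Each factor $1+1/r$ lies in $2+4\BZ_2$, because $r\equiv1 \mod 4$. By the inductive hypothesis, every term with $d\neq R$ on the left of \eqref{average} is therefore congruent to $2^{k-1}$ modulo $2^k\mso$. There are $2^k-1$ such terms, an odd number, and so the term with $d=R$ satisfies the same congruence.
\end{proof}

\section{Twists by characters of the tower $H(A_{\fp^\infty})/H$}

Let $\theta:\BZ_2^\times\to\BC^\times$ be a character of finite order, and put $\phi_\theta=\phi\cdot(\theta\circ\rho)$. The values of $\theta$ are roots of unity of $2$-power order, and so are congruent to $1$ modulo $\fm$.

\begin{thm}\label{tower}
We have $L(\phi_\theta,1)\neq0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\theta(-1)=-1$ and $q\equiv7 \mod 8$;
\item[(ii)] $\theta(-1)=1$ and $q\equiv7 \mod 16$.
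\end{itemize}
\end{thm}

The condition modulo $16$ enters only through the Euler factor at $\fp$, by way of the following lemma. It also appears in \cite[\S9]{CL}, where it is deduced from an observation of Z.~Liang. We give a direct proof.

\begin{lem}\label{euler}
If $q\equiv7 \mod 16$, then $\rho(\fp^*)\equiv-1 \mod 4$.
\end{lem}

\begin{proof}
Put $n=3h$, an odd integer which is at least $3$. Let $\pi=(a+b\beta)/2$ generate $(\fp^*)^n$, where $a,b\in\BZ$ and $a\geq0$. In $\BZ_2$ we have $a=\pi+\ov\pi\equiv\pi \mod 4$, so that $a$ is odd. The equation
$$
a^2+qb^2=2^{n+2}
$$
shows that $b$ is odd, and that $a$ is prime to $qb$. Modulo $b$, it gives $\left(\frac{2}{|b|}\right)=1$, whence $b^2\equiv1 \mod 16$. Modulo $16$, it then gives $a^2\equiv9$, whence $\left(\frac2a\right)=-1$. Modulo $a$, it gives $\left(\frac qa\right)=\left(\frac2a\right)=-1$. By quadratic reciprocity, $\epsilon(\pi)=\left(\frac aq\right)=-(-1)^{(a-1)/2}$. Therefore
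$$
\rho(\fp^*)^n=\epsilon(\pi)\pi\equiv-(-1)^{(a-1)/2}a\equiv-1 \mod 4,
$$
and the lemma follows.
\end{proof}

For any $m\geq2$, the character $\rho$ induces a homomorphism
$$
\rho_m:\Cl(\fq\fp^m)\to(\BZ/2^m\BZ)^\times .
$$
It is surjective, since $\rho((\alpha))=\alpha$ when $\alpha\equiv1 \mod \fq$. By \eqref{order}, its kernel has odd order $g=h(q-1)/2$.

\begin{proof}[Proof of Theorem \ref{tower}]
Choose a multiple $m\geq2$ of $h$ such that $\theta$ is trivial on $1+2^m\BZ_2$. Then $\fp^m$ and $\fq\fp^m$ are principal, and Theorem \ref{key} applies to both.

(i) Since $\theta(\epsilon(\alpha))=\epsilon(\alpha)$, we have $\phi_\theta((\alpha))=\alpha\theta(\alpha)$ for all $\alpha$ prime to $\fp\fq$. On setting $\phi_\theta(\fq)=\beta\theta(\beta)$, this formula holds for all $\alpha$ prime to $\fp$, and $\phi_\theta$ becomes a Hecke character modulo $\fp^m$. Let $\fa_1,\dots,\fa_h$ be integral ideals prime to $2q$ which represent the ideal classes of $K$. The group $(\BZ/2^m\BZ)^\times/\{\pm1\}$ is generated by $5$, and so the ideals $5^i\fa_j$, with $0\leq i<2^{m-2}$ and $1\leq j\leq h$, represent each class of $\Cl(\fp^m)$ once. Summing \eqref{cong} over them, and evaluating the geometric series in $i$, we find that
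$$
\frac{L_{\fp^m}(\phi_\theta,1)}{\Omega}\equiv c_{\fp^m}\cdot\frac{5^{2^{m-2}}-1}{5\theta(5)-1}\cdot\sum_{j=1}^h\phi_\theta(\fa_j) \mod \mso .
$$
The sum over $j$ is congruent to $h$ modulo $\fm$, and so is a unit. Also $v(c_{\fp^m})=-m$ and $v(5^{2^{m-2}}-1)=m$. The right hand side therefore has valuation $-v(5\theta(5)-1)<0$, and the left hand side cannot be zero.

(ii) Take $\ff=\fq\fp^m$. For $a\in(\BZ/2^m\BZ)^\times$, let $X_a$ be the sum of $L(\phi,C,1)/\Omega$ over the $g$ classes $C\in\Cl(\ff)$ with $\rho_m(C)=a$. Since $\phi=\rho$ on $I$ and $2^mc_\ff\in\mso$, the congruence \eqref{cong} gives $X_a\equiv g\,c_\ff\,a \mod \mso$. In particular, $X_a+X_{-a}\in\mso$. Letting $a$ run over the classes which are congruent to $1$ modulo $4$, and using $\theta(-a)=\theta(a)\equiv 1 \mod \fm$, we obtain
$$
\frac{L_\ff(\phi_\theta,1)}{\Omega}=\sum_a\theta(a)(X_a+X_{-a})\equiv\sum_a(X_a+X_{-a})=\left(1-\frac{\phi(\fp)}{2}\right)\frac{L_\fq(\phi,1)}{\Omega} \mod \fm .
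$$
Now $\phi(\fp)\phi(\fp^*)=\phi((2))=2$, so that $1-\phi(\fp)/2=1-\rho(\fp^*)^{-1}$. This has valuation $1$ by Lemma \ref{euler}, while $L_\fq(\phi,1)/\Omega$ has valuation $-1$ by Theorem \ref{twist}. Hence $L_\ff(\phi_\theta,1)/\Omega$ is a unit.
\end{proof}

The ray class character $\theta\circ\rho$ does not depend on $\phi$ or $\iota$, and Theorem \ref{tower} holds for every canonical $\phi$. Applying it to $\theta$ and $\theta^{-1}$, we deduce from \eqref{factor} that, in both cases (i) and (ii),
\begin{equation}\label{final}
L(A/H,\theta\circ\rho\circ N_{H/K},1)\neq0 .
\end{equation}
It remains to recognize the characters which occur in Theorems \ref{t1} and \ref{t3}.

\begin{proof}[Proof of Theorem \ref{t1}]
The action on $A_{\fp^\infty}$ embeds $\Gal(H(A_{\fp^\infty})/H)$ as a closed subgroup of $\BZ_2^\times$, and $\nu$ extends to a finite order character $\theta$ of $\BZ_2^\times$. For a prime $\fL\nmid2q$ of $H$, the ideal $N_{H/K}\fL$ is principal. So, by (A) and (B), the Frobenius of $\fL$ maps to $\psi(\fL)=\rho(N_{H/K}\fL)$. Thus $\nu=\theta\circ\rho\circ N_{H/K}$, and \eqref{final} applies whatever the sign of $\theta(-1)$.
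\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\kappa$ be the quadratic character of $K(\sqrt{-\beta})/K$. Since $h$ is odd, $\Gal(H_n/H)\simeq\Gal(K_n/K)$, and
$$
L(A^{(-\beta)}/H_n,s)=\prod_\eta L(A/H,(\kappa\eta)\circ N_{H/K},s),
$$
where $\eta$ runs over the characters of $\Gal(K_n/K)$. Our choice of $\beta$ gives $(1+\beta)/2\in\fp^*$. Hence $-\beta\equiv1 \mod (\fp^*)^2$, and $\kappa$ is unramified at $\fp^*$. Each $\kappa\eta$ thus has $2$-power order, is unramified outside $\fp\fq$, and is ramified at $\fq$, necessarily tamely. It is therefore a character of $\Cl(\fq\fp^m)$ for some $m\geq 2$, and it is trivial on the kernel of $\rho_m$, which has odd order. So $\kappa\eta=\theta\circ\rho$ for some $\theta$. If $\theta(-1)$ were $1$, we would have $(\kappa\eta)((\alpha))=\theta(\alpha)$, and $\kappa\eta$ would be unramified at $\fq$. Hence $\theta(-1)=-1$, and \eqref{final} completes the proof.
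\end{proof}

\end{document}
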